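# Test vectors for archimedean Friedberg–Jacquet integrals of all generic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi$ be an irreducible representation of $\mathrm{GL}_{2n}(\mathbb R)$ or $\mathrm{GL}_{2n}(\mathbb C)$ with a Shalika model. We prove that the Friedberg–Jacquet integral of a $K$-finite vector is a polynomial multiple of $L(s,\Pi)$, with an explicit bound on the degree, and that every polynomial occurs. For every generic $\Pi$ we give an explicit vector whose integral is $L(s,\Pi)$ for all $s$. It lies in the smallest $K$-type of $\Pi$ that has the necessary equivariance. For $n\ge2$ this was previously known for cohomological representations, with a restriction on the twist over $\mathbb C$.

## 1. Introduction

### 1.1. The problem

Let $F$ be $\mathbb R$ or $\mathbb C$, with normalized absolute value $|\cdot|$ and additive character $\psi(x)=\exp(2\pi \mathrm i\operatorname{tr}_{F/\mathbb R}x)$. Let $G_m=\mathrm{GL}_m(F)$, and let $K_m$ be $\mathrm O(m)$ or $\mathrm U(m)$. Put $G=G_{2n}$, $K=K_{2n}$ and $H=G_n\times G_n\subset G$. We write $|g|$ for $|\det g|$, and $\eta(g)$ for $\eta(\det g)$ when $\eta$ is a character of $F^\times$. Representations are Casselman–Wallach, linear forms are continuous, induction is normalized, and compact groups have volume 1.

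Let $\Pi$ be an irreducible representation of $G$ with a nonzero *$(\eta,\psi)$-Shalika functional* $\lambda$:
$$\lambda\left(\Pi\left(\begin{pmatrix}1&X\\0&1\end{pmatrix}\begin{pmatrix}h&0\\0&h\end{pmatrix}\right)v\right)=\psi(\operatorname{tr}X)\,\eta(h)\,\lambda(v).$$
The Friedberg–Jacquet integral and its normalization are
$$Z(v,s)=\int_{G_n}\lambda\big(\Pi(\operatorname{diag}(g,1))v\big)\,|g|^{s-1/2}\,dg,\qquad Z^\circ(v,s)=\frac{Z(v,s)}{L(s,\Pi)}.$$
A *test vector* is a vector $v$ with $Z^\circ(v,s)=1$ for all $s$.

The integral twisted by a character $\chi$ is the untwisted integral for $\Pi\otimes\chi$, with $\eta$ replaced by $\eta\chi^2$. So our results cover all twists.

Write $\eta(z)=z^e$ for $z\in K_1$, where $e\in\{0,1\}$ if $F=\mathbb R$ and $e\in\mathbb Z$ if $F=\mathbb C$. The form $Z^\circ(\cdot,s)$ transforms under $H$ by
$$\xi_s(h_1,h_2)=|h_1h_2^{-1}|^{1/2-s}\,\eta(h_2).$$
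On $K\cap H$ this is the character $\xi(k_1,k_2)=(\det k_2)^e$. A vector transforming by $\xi$ is a *$\xi$-vector*. A $K$-type is *relevant* if it contains a nonzero $\xi$-vector. The integral vanishes on all other $K$-types.

### 1.2. Previous results

- Friedberg–Jacquet [FJ] and Aizenbud–Gourevitch–Jacquet [AGJ] proved that $Z^\circ(v,s)$ is entire and that a smooth test vector exists. That vector need not be $K$-finite.
- Popa [P] found the test vectors for $n=1$.
- For essentially tempered cohomological $\Pi$ over $\mathbb R$, Sun [S2] proved non-vanishing on the minimal $K$-type. Chen, Jiang, Lin and Tian [CJLT] constructed a twisted linear period and an explicit vector in that $K$-type on which it equals $L(s,\Pi)$. They deduced that $Z^\circ$ of this vector is the exponential of an entire function.
- Lin and Tian [LT] proved the analogue for cohomological $\Pi$ over $\mathbb C$ and twists $\chi$ in a bounded range. Outside that range they showed that $Z$ vanishes on the minimal $K$-type.
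- Jiang, Sun and Tian [JST] removed the exponential factor and obtained cohomological test vectors. To my knowledge this is the best earlier result on the problem.

The later period relations in [JLST] are proved without test vectors. Humphries and Jo [HJ] obtain weak test vectors for a different integral, that of Bump and Friedberg.

### 1.3. New results

The *degree* of a $K$-type is the least $d$ such that its matrix coefficients are restrictions of homogeneous polynomials of degree $d$ on the real vector space $M_{2n}(F)$.

The representation $\Pi$ is the Langlands quotient of a product of representations $\delta_i$ of the following two kinds. Here $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$.

- A character $\delta(x)=(x/\sqrt{x\bar x})^a|x|^t$, with $a\in\{0,1\}$ or $a\in\mathbb Z$ according to $F$. Put $c(\delta)=\max(a,-a)$. Then $L(s,\delta)=\Gamma_F(s+t+c(\delta)/[F:\mathbb R])$.
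- For $F=\mathbb R$, a twist $\delta=D_\kappa|\cdot|^t$ of the unitary discrete series of lowest weight $\kappa\ge2$ and central character $\operatorname{sgn}^\kappa$. Put $c(\delta)=\kappa$. Then $L(s,\delta)=\Gamma_{\mathbb C}(s+t+\frac{\kappa-1}2)$.

We have $L(s,\Pi)=\prod L(s,\delta_i)$. Put $c(\Pi)=\sum c(\delta_i)$. This is the conductor exponent of Humphries [H].

**Theorem A.** *Let $\Pi$ be any irreducible representation with a nonzero Shalika functional, generic or not.*

1. *If $v$ lies in a sum of $K$-types of degree at most $d$, then $Z^\circ(v,s)$ is a polynomial in $s$ of degree at most $(d-c(\Pi))/2$.*
2. *Every polynomial equals $Z^\circ(v,s)$ for some $K$-finite $v$. In particular, a $K$-finite test vector exists.*

Now let $\Pi$ be generic. By Geng's classification (see §2), $\Pi=\Pi_1\times\dots\times\Pi_l$. Each block $\Pi_\alpha$ is an irreducible generic representation of $G_{2n_\alpha}$ of one of two types, and we attach to it a tuple $N^\alpha$.

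- **Type I.** Here $n_\alpha=1$ and $\Pi_\alpha$ has central character $\eta$. Put $N^\alpha=(c(\Pi_\alpha))$.
- **Type II.** Here $F=\mathbb R$, $n_\alpha=2$ and $\Pi_\alpha=\delta\times\delta^\vee\eta$, where $\delta$ is a twist of $D_\kappa$. We order the factors so that the real exponent of $\delta$ is at least that of $\delta^\vee\eta$. Put $N^\alpha=(\kappa,\kappa)$ if $\kappa\equiv e \pmod 2$, and $N^\alpha=(\kappa+1,\kappa-1)$ otherwise.

Let $N=(N_1,\dots,N_n)$ be the concatenation of the $N^\alpha$, so that $\sum N_i=c(\Pi)$. Put $e^\pm=\max(\pm e,0)$. Then $N_i=2b_i+e^++e^-$ with integers $b_i\ge0$. Let $b^\alpha$ be the part of $b=(b_i)$ belonging to $\Pi_\alpha$.

For $k=\begin{pmatrix}*&k'\\ *&k''\end{pmatrix}\in K$, written in $n\times n$ blocks, put $z_\pm=k''\pm\mathrm ik'$. For any $b\in\mathbb Z_{\ge0}^n$ define
$$p_b(k)=(\det z_+)^{e^+}\,(\overline{\det z_-})^{e^-}\prod_{j\ge1}\det\big((z_+z_-^*)_{I_j}\big),\qquad I_j=\{i:b_i\ge j\}.\tag{1.1}$$
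Here $*$ is the conjugate transpose, the subscript denotes a principal submatrix, and an empty determinant is 1. By Lemma 4.1, the right translates of $p_b$ span a $K$-type $\tau_b$, and these are exactly the relevant $K$-types.

Let $Q\subset G$ be the parabolic subgroup of matrices whose four $n\times n$ blocks are block upper triangular of type $(n_1,\dots,n_l)$. Its Levi subgroup $M=\prod G_{2n_\alpha}$ consists of the matrices whose four blocks are block diagonal. Realize $\Pi$ as $\operatorname{Ind}_Q^G\Pi_M$, with $\Pi_M=\widehat\bigotimes\,\Pi_\alpha$.

Let $v_\alpha\in\Pi_\alpha$ be Popa's vector for type I, and the vector (5.1) for type II. Put $v_M=\bigotimes v_\alpha$ and
$$f_\Pi(k)=\int_{K\cap M}p_b(m^{-1}k)\,\Pi_M(m)v_M\,dm\qquad(k\in K).\tag{1.2}$$

**Theorem B.** *Let $\Pi$ be any irreducible generic representation with a nonzero Shalika functional.*

1. *The vector $f_\Pi$ generates a copy of $\tau_b$, and a constant multiple of it is a test vector. On the whole $\tau_b$-isotypic subspace, $Z^\circ(v,s)$ is independent of $s$.*
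2. *The type $\tau_b$ is the smallest relevant $K$-type of $\Pi$. More precisely, if $\tau_{b'}$ occurs in $\Pi$ and $b,b'$ are arranged in decreasing order, then $b_1+\dots+b_m\le b_1'+\dots+b_m'$ for all $m$.*
3. *The bound in Theorem A is sharp. For each integer $r\ge0$, the map $Z^\circ$ sends the sum of the $K$-types of degree at most $c(\Pi)+2r$ onto the polynomials of degree at most $r$.*

**Corollary C.** *For $\Pi$ as in Theorem B, the minimal $K$-type contains a test vector if it is relevant, and $Z$ vanishes on it otherwise. It is relevant exactly in the following cases.*

- *$F=\mathbb R$: every discrete series $\delta_i$ has weight congruent to $e$ modulo 2 and, if $e=0$, no $\delta_i$ is an odd character.*
- *$F=\mathbb C$: writing $\delta_i(z)=z^{a_i}$ on $K_1$, no $a_i$ lies strictly between $0$ and $e$.*

Corollary C contains the cohomological results above. Theorem B also gives test vectors for the twists excluded in [LT], for all generic principal series with a Shalika model, and for representations not induced from $\mathrm{GL}_2$-blocks of central character $\eta$. It applies at every archimedean place of every cuspidal representation with a Shalika period. For non-generic $\Pi$, I do not determine which $K$-types contain a test vector.

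The main new tool is the symmetry in Proposition 3.1. Convolution with a polynomial times a Gaussian is a technique from the theory of Whittaker functions [GLO, J2, H]. The closed-orbit functional of §6 and the use of principal minors come from [CJLT]. The open-orbit integral of §5 is of the kind studied in [JLST].

## 2. Results used

**(R1)** [FJ, Proposition 3.1], [AGJ, Theorem 3.1]; see also [JST, §2.4]. The integral $Z(v,s)$ converges for $\operatorname{Re}s\gg0$, and $Z^\circ(v,s)$ is entire. For every $s$, the form $Z^\circ(\cdot,s)$ is a nonzero element of $\operatorname{Hom}_H(\Pi,\xi_s)$.

**(R2)** [GJ, J1]. If $\Phi$ is a Schwartz function on $M_{2n}(F)$ and $\phi$ is a $K$-finite matrix coefficient of $\Pi$, then $L(u,\Pi)^{-1}\int_G\Phi(g)\phi(g)|g|^{u+n-1/2}dg$ extends to an entire function of $u$. We need this only for a polynomial times the standard Gaussian.

**(R3)** [CS, Theorem B]. For all but countably many $s$, $\dim\operatorname{Hom}_H(\Pi,\xi_s)\le1$.

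**(R4)** [G, Theorem 1.3]. A generic irreducible $\Pi$ has a nonzero $(\eta,\psi)$-Shalika functional if and only if its parameter is symplectic with similitude character $\eta$.

Such a parameter is a sum of two-dimensional representations of determinant $\eta$ and of pairs $\rho\oplus\rho^\vee\eta$ with $\rho$ irreducible. A generic irreducible representation is the full product of its $\delta_i$, in any order [V1]. This gives the blocks of §1.3, and it is our only use of (R4).

**(R5)** [P, Theorem 1]. If $n=1$ and $\Pi$ is generic, the smallest relevant $K$-type of $\Pi$ contains a $\xi$-vector that is a test vector.

This $K$-type is $\tau_b$ with $2b+e^++e^-=c(\Pi)$. Indeed, over $\mathbb R$ its weight is $\kappa$ for a discrete series, and is the number of odd inducing characters for a principal series. Over $\mathbb C$ its highest weight is $(x,e-x)$ with $x=\max(a_1,a_2,e,0)$, where $a_1+a_2=e$. Then $2x-e=c(\Pi)$.

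## 3. Proof of Theorem A

For a matrix $x$ of any size, put $\gamma(x)=\exp(-\pi[F:\mathbb R]\operatorname{tr}xx^*)$. With the self-dual measure on $M_n(F)$,
$$\int_{M_n(F)}\gamma(z)\,\psi(\operatorname{tr}xz)\,dz=\gamma(x).\tag{3.1}$$

Let $P$ be a polynomial on the real vector space $M_{2n}(F)$, let $\Phi=P\gamma$, and let $v$ be $K$-finite. The function $\Phi$ is fixed under left convolution by the idempotent of some finite set of $K$-types. Let $E$ be the corresponding finite-rank projection of $\Pi$. For $\operatorname{Re}u\gg0$, define
$$\Pi(\Phi,u)v=\int_G\Phi(g)\,E\,\Pi(g)v\,|g|^{u+n-1/2}\,dg.$$
For any linear form $\ell$, Fubini's theorem gives
$$\ell(\Pi(\Phi,u)v)=\int_G\Phi(g)\,\ell(\Pi(g)v)\,|g|^{u+n-1/2}\,dg$$
whenever the right side converges absolutely. The construction also applies to reducible representations, and it commutes with intertwining maps. We also write $\Pi(P)=\int_KP(k)\Pi(k)\,dk$.

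**Proposition 3.1.** *Suppose that $P$ depends only on the last $n$ rows. Then, for $\operatorname{Re}s$ and $\operatorname{Re}u$ large,*
$$Z(\Pi(\Phi,u)v,\,s)=Z(\Pi(\Phi,s)v,\,u).$$

*Proof.* Let $x_1$ and $x_2$ be the first and last $n$ rows of $x$. Then $\Phi(x)=\gamma(x_1)\varphi(x_2)$ with $\varphi$ a Schwartz function. Put $W(g)=\lambda(\Pi(g)v)$. By moderate growth there are constants such that
$$|W(g)|\le C(1+\|g\|)^{m_1}|g|^{-m_2}.\tag{3.2}$$
So, for $\operatorname{Re}u$ larger than a bound independent of $y\in G_n$,
$$\lambda\big(\Pi(\operatorname{diag}(y,1))\Pi(\Phi,u)v\big)=\int_GW(\operatorname{diag}(y,1)g)\,\Phi(g)\,|g|^{u+n-1/2}\,dg.\tag{3.3}$$

Write $g=\begin{pmatrix}a&z\\0&h\end{pmatrix}k$. Then $dg=|a|^{-n}\,da\,dz\,dh\,dk$, where $da$ and $dh$ are Haar measures on $G_n$. We have
$$\Phi(g)=\gamma(a)\gamma(z)\varphi((0,h)k),$$
$$W(\operatorname{diag}(y,1)g)=\psi(\operatorname{tr}h^{-1}yz)\,\eta(h)\,W(\operatorname{diag}(h^{-1}ya,1)k).$$
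Integrating over $z$ by (3.1), we find that (3.3) equals
$$\iiint W(\operatorname{diag}(h^{-1}ya,1)k)\,\gamma(h^{-1}y)\,\gamma(a)\,\varphi((0,h)k)\,\eta(h)\,|a|^{u-1/2}|h|^{u+n-1/2}\,da\,dh\,dk.$$
Multiply by $|y|^{s-1/2}$, integrate over $y$, and replace $y$ by $hy$. With $\gamma_s(x)=\gamma(x)|x|^{s-1/2}$, the result is
$$Z(\Pi(\Phi,u)v,s)=\int_K\left(\int_{G_n}W(\operatorname{diag}(x,1)k)\,(\gamma_s*\gamma_u)(x)\,dx\right)\left(\int_{G_n}\varphi((0,h)k)\,\eta(h)\,|h|^{s+u+n-1}\,dh\right)dk.$$
By (3.2), the integral over $(y,a,h,k)$ converges absolutely for large $\operatorname{Re}s$ and $\operatorname{Re}u$, which justifies the last step.

The functions $\gamma_s$ and $\gamma_u$ are integrable and bi-$K_n$-invariant. They commute under convolution because $(G_n,K_n)$ is a Gelfand pair. Hence the last expression is symmetric in $s$ and $u$. ∎

**Lemma 3.2.** *Let $P$ be any homogeneous polynomial of degree $d$, and let $v$ be $K$-finite. Then $A(u)=L(u,\Pi)^{-1}\Pi(P\gamma,u)v$ is a polynomial in $u$ with $K$-finite coefficients, and*
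$$\lim_{u\to+\infty}(2\pi/u)^{(d-c(\Pi))/2}A(u)=C\,\Pi(P)v,$$
*where $C>0$ depends only on the measures.*

*Proof.* The representation $D_\kappa|\cdot|^t$ is a subquotient of $|\cdot|^{t+(\kappa-1)/2}\times\operatorname{sgn}^a|\cdot|^{t-(\kappa-1)/2}$, where $a\in\{0,1\}$ and $a\equiv\kappa \pmod 2$. The ratio of the two $L$-factors is
$$\Gamma_{\mathbb R}\big(u+t+\tfrac{\kappa+1}2\big)\big/\Gamma_{\mathbb R}\big(u+t-\tfrac{\kappa-1}2+a\big),$$
a polynomial with leading term $(u/2\pi)^{(\kappa-a)/2}$. So $\Pi$ is a subquotient of a principal series $I=\mu_1\times\dots\times\mu_{2n}$ with
$$L(u,\Pi)=T(u)\prod_iL(u,\mu_i).$$
Here $T$ is a polynomial with leading term $(u/2\pi)^{(c(\Pi)-c_0)/2}$, and $c_0=\sum c(\mu_i)$.

Let $f\in I$ be $K$-finite and let $k_0\in K$. By the Iwasawa decomposition,
$$(I(P\gamma,u)f)(k_0)=\int_K\int P(k_0^{-1}xk)\,\gamma(x)\,f(k)\prod_i\mu_i(x_{ii})|x_{ii}|^u\,d^\times x_{ii}\prod_{i<j}dx_{ij}\;dk,$$
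where $x$ is upper triangular. Expand $P(k_0^{-1}xk)$ in monomials in the entries of $x$ and their conjugates. The integrals over the off-diagonal entries do not depend on $u$.

Let $t_i$ be the exponent of $|\cdot|$ in $\mu_i$. For a monomial $S$ of degree $d_i$ on $F$, polar coordinates give, with a suitably normalized measure,
$$\int_{F^\times}S(x)\gamma(x)\mu_i(x)|x|^u\,d^\times x=\Big(\int_{K_1}S\mu_i\Big)\,\Gamma_F\big(u+t_i+d_i/[F:\mathbb R]\big).$$
The first factor vanishes unless $r_i=(d_i-c(\mu_i))/2$ is a nonnegative integer. In that case the second factor is $L(u,\mu_i)$ times a polynomial with leading term $(u/2\pi)^{r_i}$.

Thus $I(P\gamma,u)f=R(u)\prod L(u,\mu_i)$, where $R$ is a polynomial of degree at most $(d-c_0)/2$. Only monomials without off-diagonal entries can contribute in degree $(d-c_0)/2$. Therefore
$$\lim_{u\to+\infty}(2\pi/u)^{(d-c_0)/2}R(u)(k_0)=C\int_K\int_{K_1^{2n}}P(k_0^{-1}xk)\prod_i\mu_i(x_{ii})\,f(k)\,dx\,dk=C\,(I(P)f)(k_0).$$
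Passing to the subquotient and dividing by $T(u)$ shows that $A(u)$ is rational and has the stated limit. It takes values in the finite-dimensional space $E\Pi$ and is entire by (R2). So it is a polynomial. ∎

Let $\tau$ be a $K$-type of $\Pi$ of degree $d$. The function $(\dim\tau)\overline{\operatorname{tr}\tau}$ is the restriction of a homogeneous polynomial $P_0$ of degree $d$, and $\Pi(P_0)$ is the $\tau$-isotypic projection. Applying Lemma 3.2 to a nonzero $\tau$-isotypic vector gives a nonzero limit. Hence
$$\deg\tau\in c(\Pi)+2\mathbb Z_{\ge0}.\tag{3.4}$$

*Proof of Theorem A(1).* We may assume that $v$ is $\tau$-isotypic with $\deg\tau=d=c(\Pi)+2r$. Averaging over $K_n\times1$ does not change $Z(v,s)$, so we may also assume that $v$ is nonzero and fixed by $K_n\times1$.

Let $P_1$ be the average of $P_0$ under left translation by $K_n\times1$. Then $\Pi(P_1)v=v$. By the first fundamental theorem of invariant theory, $P_1$ is a polynomial in the entries of $x_1^*x_1$, $x_2$ and $\bar x_2$. On $K$ we have
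$$x_1^*x_1=\tfrac1n\operatorname{tr}(x_2x_2^*)\,1_{2n}-x_2^*x_2.$$
Substituting the right side for $x_1^*x_1$ gives a homogeneous polynomial $P$ of degree $d$. It depends only on $x_2$, and $\Pi(P)v=v$.

By Lemma 3.2, the corresponding polynomial is $A(u)=\sum_{i=0}^ru^iv_i$, where $v_r$ is a nonzero multiple of $v$. Divide the identity of Proposition 3.1 by $L(s,\Pi)L(u,\Pi)$:
$$\sum_{i=0}^ru^i\,Z^\circ(v_i,s)=\sum_{i=0}^rs^i\,Z^\circ(v_i,u).$$
For fixed $u$, the right side is a polynomial in $s$ of degree at most $r$. Take $r+1$ distinct values of $u$ and invert the Vandermonde matrix. Each $Z^\circ(v_i,s)$ is then a polynomial of degree at most $r$. The case $i=r$ proves the claim. ∎

*Proof of Theorem A(2).* Let $Y_0=\operatorname{diag}(1_n,0)\in\operatorname{Lie}H$. Equivariance gives
$$Z^\circ(d\Pi(Y_0)v,s)=-n[F:\mathbb R]\,(s-\tfrac12)\,Z^\circ(v,s).\tag{3.5}$$
So the $Z^\circ(v,s)$ with $v$ $K$-finite form an ideal of $\mathbb C[s]$. By (R1) and the density of $K$-finite vectors, this ideal has no common zero. It is therefore $\mathbb C[s]$. ∎

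## 4. The relevant $K$-types

For a partition $\mu$, let $[\mu]$ be Weyl's irreducible $\mathrm O(2n)$-module of traceless tensors of shape $\mu$ [FH, Theorem 19.19]. If $\mu$ has at most $n$ parts, this module has highest weight $\mu$.

**Lemma 4.1.** *Let $b\in\mathbb Z_{\ge0}^n$ and $N_i=2b_i+e^++e^-$.*

1. *The right translates of $p_b$ span an irreducible $K$-module $\tau_b$, of degree at most $\sum N_i$. The function $p_b$ is a $\xi$-vector, and $p_b(1)=1$. For $F=\mathbb R$, $\tau_b=[N]$, with $N$ in decreasing order. For $F=\mathbb C$, the highest weight of $\tau_b$ has entries $b_i+e^+$ and $-b_i-e^-$, for $1\le i\le n$.*
2. *Every relevant $K$-type is some $\tau_b$, and its $\xi$-vectors form a line.*

*Proof.* (1) Right multiplication by $(k_1,k_2)\in K\cap H$ replaces $z_\pm$ by $z_\pm k_2$. So $p_b$ is a $\xi$-vector. It is homogeneous of degree $\sum N_i$, and $p_b(1)=1$.

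Let $\epsilon_1,\dots,\epsilon_{2n}$ be the standard row vectors. Put $u_i^\pm=\epsilon_{n+i}\pm\mathrm i\epsilon_i$ and $u_I^\pm=\bigwedge_{i\in I}u_i^\pm$, and let $I_0=\{1,\dots,n\}$. The $i$th row of $z_\pm$ consists of the last $n$ entries of $u_i^\pm k$. By the Cauchy–Binet formula, $p_b(k)$ is a fixed linear form evaluated at $U\cdot k$, where
$$U=(u^+_{I_0})^{\otimes e^+}\otimes(\overline{u^-_{I_0}})^{\otimes e^-}\otimes\bigotimes_{j\ge1}\big(u^+_{I_j}\otimes\overline{u^-_{I_j}}\big)$$
and $k$ acts on the barred factors through $\bar k$.

Order the indices so that $b$ decreases. If $F=\mathbb R$, then $\overline{u_i^-}=u_i^+$, and these vectors span an isotropic subspace. So $U$ is Weyl's traceless highest weight tensor of shape $N$. If $F=\mathbb C$, then $u_1^+,\dots,u_n^+,u_n^-,\dots,u_1^-$ is an orthogonal basis, and each factor of $U$ is a highest weight vector for the associated flag. In both cases $U$ generates an irreducible module, and reading off its weight gives (1).

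(2) A nonzero $\xi$-equivariant linear form on a $K$-type embeds it in the functions on
$$(K_n\times1)\backslash K=\{x\in M_{n\times2n}(F):xx^*=1\}$$
that satisfy $\phi(kx)=(\det k)^e\phi(x)$ for $k\in K_n$. The $K$-finite functions on this manifold are restrictions of polynomials.

We use two facts from Kashiwara–Vergne [KV]. First, every polynomial is a sum of pluriharmonic polynomials multiplied by polynomials in $xx^*$. Second, as a $K_n\times K$-module, the space of pluriharmonic polynomials is
$$\bigoplus_\mu S_\mu\otimes[\mu]\quad(F=\mathbb R),\qquad\bigoplus_{\mu,\nu}(S_\mu\otimes\overline{S_\nu})\otimes V_{(\mu_1,\dots,\mu_n,-\nu_n,\dots,-\nu_1)}\quad(F=\mathbb C).$$
Here $\mu$ and $\nu$ are partitions with at most $n$ parts, $S_\mu$ is the Schur module of $\mathrm{GL}_n$, and $V$ is labelled by its highest weight.

By the Cartan–Helgason theorem, $S_\mu|_{\mathrm O(n)}$ contains $\det^e$ exactly when $\mu_1,\dots,\mu_n$ are all congruent to $e$ modulo 2, and then once. By Schur's lemma, $S_\mu\otimes\overline{S_\nu}$ contains $\det^e$ exactly when $\mu_i-\nu_i=e$ for all $i$, and then once. This proves (2). ∎

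## 5. Blocks of type II

In this section $F=\mathbb R$ and $n=2$. After twisting by a power of $|\det|$, we have $\eta=\operatorname{sgn}^e$, and the block is
$$I_t=D|\cdot|^t\times D|\cdot|^{-t},\qquad D=D_\kappa,\quad\operatorname{Re}t\ge0.$$
Realize all the $I_t$ on one space of functions $f:K\to D\widehat\otimes D$. Let $f_t$ be the extension of $f$ to $G$ in $I_t$.

Choose nonzero $w_\pm\in D$ on which $\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}$ acts by $\exp(\pm\mathrm i\kappa\phi)$, and which are exchanged by $\operatorname{diag}(1,-1)$. Let $j\in\{0,1\}$ satisfy $\kappa-j\equiv e\pmod2$. Put $a_\pm=(1,\pm\mathrm i)$. With $k'$ and $k''$ as in §1.3, define
$$v(k)=\sum_{\sigma,\sigma'=\pm}\Omega(a_\sigma k',a_{\sigma'}k'')\,w_\sigma\otimes w_{\sigma'},\qquad\Omega(\zeta,\zeta')=(\zeta_1\zeta_2'-\zeta_2\zeta_1')^{\kappa-j}(\zeta_1\zeta_1'+\zeta_2\zeta_2')^j.\tag{5.1}$$
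Since $\Omega$ has bidegree $(\kappa,\kappa)$, the function $v$ belongs to the induced space. It is a $\xi$-vector because $\kappa-j\equiv e\pmod 2$.

Each coefficient of $v$ is a matrix coefficient of a tensor $(z\wedge z')^{\otimes(\kappa-j)}\otimes(z\otimes z'+z'\otimes z)^{\otimes j}$, where $z,z'$ span an isotropic plane. This tensor is a linear combination of highest weight tensors $(z\wedge z')^{\otimes(\kappa-j)}\otimes w^{\otimes2j}$, with $w$ in that plane. So $v$ is $[\kappa+j,\kappa-j]$-isotypic, as required in §1.3.

**Proposition 5.1.** *If $\operatorname{Re}t\ge0$ and $\operatorname{Re}s=\frac12$, some element of $\operatorname{Hom}_H(I_t,\xi_s)$ is nonzero on $v$.*

*Proof.* Let $\mathcal B$ be the linear form on $D\widehat\otimes D$ that transforms by $\eta$ under the diagonal $G_2$ and has $\mathcal B(w_+\otimes w_-)=1$. Then $\mathcal B(w_-\otimes w_+)=(-1)^e$. For $a>0$ and $w\in D\widehat\otimes D$, put
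$$\beta(a;w)=\mathcal B\big((D(\operatorname{diag}(a,1))\otimes1)w\big).$$
Since $D$ is tempered, its smooth matrix coefficients are bounded by Harish-Chandra's function $\Xi$ times continuous seminorms [S1, Theorem 1.2]. So there is a continuous seminorm $q$ with
$$|\beta(a;w)|+|a\,\partial_a\beta(a;w)|\le q(w)\min(a,a^{-1})^{1/4}.\tag{5.2}$$
The standard formula for the lowest weight matrix coefficient gives
$$\beta(a;w_\pm\otimes w_\mp)=\Big(\frac{2\sqrt a}{1+a}\Big)^\kappa\mathcal B(w_\pm\otimes w_\mp),\qquad\beta(a;w_\pm\otimes w_\pm)=0.\tag{5.3}$$

**Step 1: the functional for $\operatorname{Re}t>0$.** Put
$$\ell_t(f)=\int_{G_2}\mathcal B\left(f_t\begin{pmatrix}g&0\\g&1\end{pmatrix}\right)|g|^{s-1/2}\,dg.$$
Use the Cartan decomposition $g=k_2^{-1}xk_1$, with $x=\operatorname{diag}(x_1,x_2)$ and $x_1>x_2>0$. The radial measure is $(x_1/x_2-x_2/x_1)\,d^\times x_1\,d^\times x_2$. Write $x_i=\tan\theta_i$ with $0<\theta_i<\pi/2$, and put $y_i=\sin\theta_i\cos\theta_i$. In terms of diagonal $2\times2$ blocks,
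$$\begin{pmatrix}x&0\\x&1\end{pmatrix}=\begin{pmatrix}\sin\theta&*\\0&(\cos\theta)^{-1}\end{pmatrix}r_\theta,\qquad r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.$$
Let $f^\xi$ be the projection of $f$ to the $\xi$-vectors. Since $y_1y_2(x_1/x_2-x_2/x_1)=\sin^2\theta_1-\sin^2\theta_2$, we get
$$\ell_t(f)=\int_{x_1>x_2>0}(y_1y_2)^t(\sin^2\theta_1-\sin^2\theta_2)\,\beta\big(y_1/y_2;f^\xi(r_\theta)\big)(x_1x_2)^{s-1/2}\,d^\times x_1\,d^\times x_2.\tag{5.4}$$

We have $y_i\asymp\min(x_i,x_i^{-1})$. So by (5.2), the integral defining $\ell_t$ converges absolutely for $\operatorname{Re}t>0$ and is continuous in $f$. The substitution $g\mapsto h_2^{-1}gh_1$ shows that $\ell_t\in\operatorname{Hom}_H(I_t,\xi_s)$.

**Step 2: extension to $\operatorname{Re}t=0$.** The following estimates are uniform for $t$ in compact subsets of $\operatorname{Re}t\ge0$. Their implied constants are bounded by a continuous seminorm of $f$.

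On the region $x_1\le1$, the integrand of (5.4) is $O(x_1^2(x_2/x_1)^{1/4})$. On the region $x_2\ge1$, it is $O(x_2^{-2}(x_2/x_1)^{1/4})$. Both bounds are integrable.

On the remaining region $x_1>1>x_2$, put $X=x_1x_2$, $\varepsilon=x_1^{-1}+x_2$ and $r_*=r_{(\pi/2,0)}$. Then $\log(y_1x_1)$, $\log(y_2/x_2)$ and $r_\theta-r_*$ are all $O(\varepsilon)$. By (5.2), the integrand is
$$(x_2/x_1)^t\,\beta(X^{-1};f^\xi(r_*))\,X^{s-1/2}+O\big(\varepsilon\min(X,X^{-1})^{1/4}\big).$$
The error term is integrable. For fixed $X$, the region is $x_2/x_1<\min(X,X^{-1})$. So, for $\operatorname{Re}t>0$, the main term integrates to
$$\frac1{2t}\int_0^\infty\beta(X^{-1};f^\xi(r_*))\,X^{s-1/2}\min(X,X^{-1})^t\,d^\times X.$$
By (5.2), this last integral converges for all $\operatorname{Re}t\ge0$.

If $j=1$, the main term vanishes. Indeed,
$$\operatorname{diag}(-1,-1,1,1)\,r_*=r_*\operatorname{diag}(1,-1,-1,1),$$
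so $(-1)^\kappa f^\xi(r_*)=(-1)^ef^\xi(r_*)$, and hence $f^\xi(r_*)=0$.

In both cases, dominated convergence shows that $\tilde\ell_t(f)=(t+j/2)\,\ell_t(f)$ extends continuously to $\operatorname{Re}t\ge0$. The forms $\tilde\ell_t$ are equicontinuous, locally in $t$. Since $t\mapsto I_t(h)f$ is continuous, the equivariance persists on $\operatorname{Re}t=0$.

**Step 3: the value on $v$.** At $k=r_\theta$ we have
$$\Omega(a_\pm k',a_\mp k'')=(\pm\mathrm i\sin(\theta_1+\theta_2))^{\kappa-j}(-y_1-y_2)^j.$$
Also $y_1+y_2=\sin(\theta_1+\theta_2)\cos(\theta_1-\theta_2)$. The two terms that survive in (5.3) contribute equally, because $\kappa-j\equiv e\pmod 2$. Thus
$$\beta(y_1/y_2;v(r_\theta))=C\,(y_1y_2)^{\kappa/2}\cos(\theta_1-\theta_2)^{j-\kappa},\qquad C\ne0.$$

Change variables to $X=x_1x_2$ and $Y=(1+x_1^2)(1+x_2^2)$. The domain becomes $X>0$, $Y>(1+X)^2$, and the radial measure becomes $dX\,dY/(2X^2)$. Moreover $y_1y_2=X/Y$ and $\cos(\theta_1-\theta_2)=(1+X)/\sqrt Y$. For $\operatorname{Re}t>0$ we obtain
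$$\ell_t(v)=\frac C2\int_0^\infty X^{s+t+(\kappa-1)/2}(1+X)^{j-\kappa}\int_{(1+X)^2}^\infty Y^{-1-t-j/2}\,dY\,d^\times X.$$
The inner integral is $(1+X)^{-2t-j}/(t+j/2)$. Euler's beta integral then gives
$$\tilde\ell_t(v)=\frac C2\cdot\frac{\Gamma(s+t+\frac{\kappa-1}2)\,\Gamma(1-s+t+\frac{\kappa-1}2)}{\Gamma(\kappa+2t)}.$$
By continuity this holds for $\operatorname{Re}t\ge0$. All three arguments have positive real part, so the value is nonzero. ∎

## 6. Proofs of Theorem B and Corollary C

Twisting by a power of $|\det|$ shifts $s$ and does not affect the action of $K$. So we may assume that $\eta$ is trivial on $\mathbb R_{>0}$.

*Proof of Theorem B(1).* Replacing $p_b$ in (1.2) by an arbitrary element of $\tau_b$ defines a $K$-map $\tau_b\to\Pi$. So $f_\Pi$ is a $\xi$-vector, and it generates a copy of $\tau_b$ if it is nonzero.

By Lemma 4.1, $\deg\tau_b\le\sum N_i=c(\Pi)$. By Theorem A, $Z^\circ$ is therefore independent of $s$ on the $\tau_b$-isotypic subspace. It remains to find a single $s$ with $Z^\circ(f_\Pi,s)\ne0$.

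By (R3), we can choose $s$ with $\operatorname{Re}s=\frac12$ and $\dim\operatorname{Hom}_H(\Pi,\xi_s)\le1$. By (R5) and Proposition 5.1, each block has a $\xi_s$-equivariant linear form $\ell_\alpha$ with $\ell_\alpha(v_\alpha)\ne0$. Put $\ell_M=\bigotimes\ell_\alpha$ and, following [CJLT], define
$$\Lambda(f)=\int_{K\cap H}\ell_M(f(k))\,\xi(k)^{-1}\,dk.$$

The group $Q\cap H$ is parabolic in $H$, and its unipotent radical lies in that of $Q$. For $m=(m_\alpha)\in M\cap H$, the modulus characters satisfy
$$\delta_Q^{1/2}(m)=\prod_{\alpha<\alpha'}|m_\alpha|^{n_{\alpha'}}|m_{\alpha'}|^{-n_\alpha}=\delta_{Q\cap H}(m).$$
So the function $h\mapsto\ell_M(f(h))\xi_s(h)^{-1}$ transforms on the left under $Q\cap H$ by $\delta_{Q\cap H}$. Its integral over $K\cap H$ is therefore invariant under right translation by $H$. Hence $\Lambda\in\operatorname{Hom}_H(\Pi,\xi_s)$. Since $f_\Pi$ is a $\xi$-vector, $\Lambda(f_\Pi)=\ell_M(f_\Pi(1))$.

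For $m\in K\cap M$, the matrices $z_\pm$ in (1.1) are block diagonal. So the restriction $p$ of $p_b$ to $K\cap M$ is
$$p(m)=\prod_\alpha p_{b^\alpha}(m_\alpha).$$
This is a matrix coefficient of the irreducible representation $\tau_M=\bigotimes\tau_{b^\alpha}$.

Each $v_\alpha$ is a $\tau_{b^\alpha}$-isotypic $\xi$-vector. By Lemma 4.1(2), there is a $(K\cap M)$-map $\iota:\tau_M\to\Pi_M$ with $\iota(p)=v_M$. Schur orthogonality gives $p*p=p(1)\,p/\dim\tau_M$. Thus
$$f_\Pi(1)=\iota(p*p)=\frac{v_M}{\dim\tau_M},\qquad\Lambda(f_\Pi)=\frac{\prod_\alpha\ell_\alpha(v_\alpha)}{\dim\tau_M}\ne0.$$
By (R1) and the choice of $s$, the form $Z^\circ(\cdot,s)$ is a nonzero multiple of $\Lambda$. So $Z^\circ(f_\Pi,s)\ne0$. ∎

*Proof of Theorem B(2).* Write $x_+=\max(x,0)$. We claim that
$$\sum_i(b_i-j)_+\le\sum_i(b_i'-j)_+\qquad\text{for all integers }j\ge0.\tag{6.1}$$
This suffices. Indeed, for decreasing $b,b'$ and $j=b_m'$, it gives
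$$\sum_{i\le m}b_i\le mj+\sum_i(b_i-j)_+\le mj+\sum_i(b_i'-j)_+=\sum_{i\le m}b_i'.$$
To prove (6.1), we use that every weight of a representation lies in the convex hull of its extremal weights.

Suppose $F=\mathbb C$. By Frobenius reciprocity, $(a_1,\dots,a_{2n})$ is a weight of $\tau_{b'}$. Assume $e\ge0$. A block with exponents $a,a'$ has $a+a'=e$, so at most one of them is negative, and its entry of $b$ is $\max(-a,-a',0)$. Consider the symmetric convex function $x\mapsto\sum_i(-x_i-j)_+$. At $(a_i)$ it equals the left side of (6.1), and at the highest weight of $\tau_{b'}$ it equals the right side. This proves (6.1). If $e<0$, use $\sum_i(x_i-j)_+$ instead.

Suppose $F=\mathbb R$. Put $x=e+2j$ and $N_i'=2b_i'+e$. We must show that $\sum(N_i-x)_+\le\sum(N_i'-x)_+$. If $x=0$, then (3.4) and Lemma 4.1 give
$$\sum N_i=c(\Pi)\le\deg\tau_{b'}\le\sum N_i'.$$
Let $x\ge1$, and let $\kappa_1,\kappa_2,\dots$ be the weights of the discrete series among the $\delta_i$. By Frobenius reciprocity, $\tau_{b'}$ has a weight $(m_1,\dots,m_n)$ with $|m_i|\ge\kappa_i$ for each of these. Convexity gives
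$$\sum(\kappa_i-x)_+\le\sum(|m_i|-x)_+\le\sum(N_i'-x)_+.$$
The left side equals $\sum(N_i-x)_+$. To see this, note that a principal series block has $N_i\le x$. Also, if $\kappa\not\equiv e\pmod 2$, then $x\ne\kappa$, so $(\kappa+1-x)_++(\kappa-1-x)_+=2(\kappa-x)_+$. ∎

*Proof of Theorem B(3).* The adjoint representation of $K$ on $\operatorname{Lie}G$ has homogeneous quadratic matrix coefficients. So $d\Pi(Y_0)$ raises the degree by at most 2. By (3.5) and part (1), $Z^\circ(d\Pi(Y_0)^if_\Pi,s)$ is a nonzero multiple of $(s-\frac12)^i$. Taking $0\le i\le r$ gives all polynomials of degree at most $r$. Theorem A gives the reverse inclusion. ∎

*Proof of Corollary C.* The integral vanishes on a $K$-type that is not relevant. The minimal $K$-type is the unique $K$-type of $\Pi$ whose highest weight $\mu$ minimizes $\|\mu+2\rho_K\|$ [V2]. Suppose it is relevant, say equal to $\tau_{b'}$. By Theorem B(2) and Abel summation, the norm for $\tau_b$ is at most that for $\tau_{b'}$. So $\tau_b$ is the minimal $K$-type, and Theorem B(1) applies.

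By [V2], the minimal $K$-type has extremal weight $(a_1,\dots,a_{2n})$ if $F=\mathbb C$. If $F=\mathbb R$, it is Weyl's module for the partition with parts $c(\delta_i)$. Comparing with Lemma 4.1, and using that the characters among the $\delta_i$ occur in pairs with product $\eta$, gives the stated conditions. ∎
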